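\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\II}{\mathbb I}
\newcommand{\IR}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Dimensions of compact $F$-spaces of weight continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54F45, 54G05, 54D40, 03E50}
\keywords{$F$-space, inductive dimension, \v Cech--Stone remainder, Continuum Hypothesis}

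\begin{document}

\begin{abstract}
A compact Hausdorff space is an {\em $F$-space} if its disjoint open $F_\sigma$-subsets have disjoint closures. Hart and van Mill proved that under CH the dimensions $\dim$, $\ind$ and $\Ind$ agree on compact $F$-spaces of weight $\cc$, and van Mill found a compact $F$-space of weight $\cc^+$ on which they do not. We show that the theorem of Hart and van Mill is equivalent to CH. If CH fails, then for every integer $d\ge1$ and every $n$ with $d\le n\le\infty$ there is a compact $F$-space of weight $\cc$ with $\dim=d$ and $\ind=\Ind=n$. For all integers $2\le d\le n$ there is also one with $\dim=d$, $\ind=n$ and $\Ind=n+1$. In ZFC such spaces exist with weight at most $\cc\cdot\w_2$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the dimension theory of compact $F$-spaces. A compact Hausdorff space is called an {\em $F$-space} if any two disjoint open $F_\sigma$-subsets of it have disjoint closures. The standard examples are the remainders $X^*=\beta X\setminus X$ of locally compact $\sigma$-compact spaces $X$, see \cite{GH}. An infinite compact $F$-space contains a copy of $\beta\w$, so its weight is at least $\cc$.

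Every compact Hausdorff space satisfies $\dim X\le\ind X\le\Ind X$. Lunc \cite{Lunc} and Lokucievski\u\i\ \cite{Lok} showed that the first inequality can be strict, and Vop\v enka \cite{Vop} showed that the gap can be arbitrarily large. Filippov \cite{Fil} showed that the second inequality can be strict. For $F$-spaces the picture is different. Hart and van Mill \cite[Theorem 2.1]{HvM} proved that {\em under the Continuum Hypothesis $\dim X=\ind X=\Ind X$ for every compact $F$-space $X$ of weight $\cc$}. Then van Mill \cite{vM} constructed in ZFC a compact $F$-space of weight $\cc^+$ with non-coinciding dimensions. These two results leave open whether CH is needed in the first of them, that is, whether the dimensions agree on all compact $F$-spaces of weight $\cc$.

We settle this problem by proving that the theorem of Hart and van Mill is equivalent to CH (Corollary~\ref{c:CH}). When CH fails, each of the two equalities fails separately. There are compact $F$-spaces of weight $\cc$ with $\dim=1$ and any prescribed value $\ind=\Ind\in\{1,2,\dots,\infty\}$. There are others with $\ind<\Ind$, for instance with $\dim=2$, $\ind=3$ and $\Ind=4$. All these spaces are constructed in ZFC and have weight at most $\cc\cdot\w_2$ (Theorem~\ref{main}). We know of no earlier compact $F$-space, of any weight, with $\ind<\Ind$.

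Our examples have the form $(\w\times K)^*$. The spaces $K$ resemble the closed subspaces of products $B\times\alpha D$ which Banakh, Koszto\l owicz and Turek \cite{BKT} used to destroy supercompactness. Here $\alpha D$ is the one-point compactification of a discrete space $D$. In their argument the position of a piece of a $k$-network on the limit section controls all but countably many of the other sections. The family of sections is so large that one of them is then in a forbidden position. In our argument a partition plays a similar role. In dimension theory, attaching uncountably many copies of a space to a base goes back to Vop\v enka \cite{Vop}, see also \cite{Krz}. The idea of separating $\ind$ from $\Ind$ by means of a space that violates the sum theorem is due to Filippov \cite{Fil}.

The difficulty in a remainder is that a partition may depend on $\cc$ pieces of data, while a space of weight $\cc$ has room for at most $\cc$ sections. So counting does not produce a suitable section. We use instead one piece of data for each scale $\mu\in\w^\w$. Modulo an ultrafilter the scales are linearly ordered, and any cofinal set of them is enough for the argument. Among $\w_2$ sections there is always one which serves cofinally many scales, whatever the cofinality is (Lemma~\ref{l:pigeon}).

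\section{Some properties of inductive dimensions and remainders}

A {\em compactum} is a compact Hausdorff space, $\II=[0,1]$, and all maps are continuous. A bar over the name of a map denotes its extension to \v Cech--Stone compactifications. A closed set $L\subseteq X$ is a {\em partition} between disjoint closed sets $F_0,F_1$ if $X\setminus L$ is the union of two disjoint open sets $U_0\supseteq F_0$ and $U_1\supseteq F_1$, the {\em sides} of $L$.

The following classical facts can be found in \cite{En}.
\begin{itemize}
\item[(D1)] For compacta, $\dim\le\ind\le\Ind$, and the three dimensions vanish simultaneously. They do not increase on closed subspaces, and on a finite topological sum they equal the maximum over the summands. A compactum covered by open sets with $\ind\le n$ has $\ind\le n$.
\item[(D2)] If $X$ is normal, then $\dim\beta X=\dim X$ and $\Ind\beta X=\Ind X$.
\item[(D3)] If $M$ is closed in a compactum $X$, $\dim M\le d$, and $\dim F\le d$ for all closed $F\subseteq X\setminus M$, then $\dim X\le d$.
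\item[(D4)] If $Z,T$ are compacta and $Z$ is zero-dimensional, then $\dim(Z\times T)\le\dim T$.
\item[(D5)] Any $d$ partitions between the $d$ pairs of opposite faces of $\II^d$ have a common point. In a compactum with $\dim<d$, for any $d$ pairs of disjoint closed sets there are maps $g_1,\dots,g_d$ into $[-1,1]$ without a common zero such that $g_j$ equals $-1$ and $1$ on the two sets of the $j$-th pair.
\end{itemize}

Let $\zeta\colon Z\to T$ be a map of a zero-dimensional compactum onto a compactum $T$. For a clopen set $W\subseteq Z$ put
$$\partial W=\zeta(W)\cap\zeta(Z\setminus W).$$
We say that
\begin{itemize}
\item $W$ {\em separates} closed sets $F_0,F_1\subseteq T$ if $\zeta^{-1}(F_0)\subseteq W\subseteq Z\setminus\zeta^{-1}(F_1)$;
\item $\zeta$ is an {\em $n$-cover} if any two disjoint closed subsets of $T$ are separated by a clopen set $W$ with $\Ind\partial W<n$.
\end{itemize}
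If $W$ separates $F_0,F_1$, then $\partial W$ is a partition between them, with sides $T\setminus\zeta(Z\setminus W)$ and $T\setminus\zeta(W)$. The restriction of an $n$-cover to the preimage of a closed set is again an $n$-cover.

\begin{lemma}\label{l:cover}
Let $T$ be a compactum with $\Ind T\le n$, where $n\ge0$, and let $C$ be a zero-dimensional compactum.
\begin{enumerate}
\item $\Ind(C\times T)\le\Ind T$.
\item There is an $n$-cover $\zeta\colon Z\to T$ with $w(Z)\le w(T)+\w$.
\item If $\zeta\colon Z\to T$ is an $n$-cover, then so is $\id\times\zeta\colon C\times Z\to C\times T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0,F_1\subseteq C\times T$ be disjoint and closed. By compactness, $C$ splits into finitely many clopen sets $C_l$ such that $F_0\cap(C_l\times T)$ and $F_1\cap(C_l\times T)$ have disjoint projections to $T$. If $L_l$ is a partition between these projections, then $\bigcup_lC_l\times L_l$ is a partition between $F_0$ and $F_1$. This gives (1) by induction on $\Ind T$. If $W_l\subseteq Z$ separates the projections, then $W=\bigcup_lC_l\times W_l$ separates $F_0,F_1$, and $\partial W=\bigcup_lC_l\times\partial W_l$. So (3) follows from (1).

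For (2), choose a family $\mathcal A$ of at most $w(T)+\w$ pairs of disjoint closed sets such that every pair of disjoint closed sets is contained, termwise, in a member of $\mathcal A$. For each $A\in\mathcal A$ fix a partition $L_A$ between the terms of $A$, with $\Ind L_A<n$ and sides $U_A^0,U_A^1$. Let
$$Z=\{(x,\xi)\in T\times\{0,1\}^{\mathcal A}: x\in L_A\cup U_A^{\xi(A)}\text{ for all }A\in\mathcal A\}.$$
This is a closed set, and its projection $\zeta$ to $T$ is onto. Its projection to $\{0,1\}^{\mathcal A}$ is injective, because any two points of $T$ lie on different sides of some $L_A$. Hence $Z$ is zero-dimensional. The clopen set $W_A=\{(x,\xi)\in Z:\xi(A)=0\}$ separates the terms of $A$, and $\partial W_A\subseteq L_A$.
\end{proof}

Let $n\ge 0$. A retraction $\pi\colon K\to M$ of a compactum $K$ will be called an {\em $n$-retraction} if each point of $K\setminus M$ lies in a clopen subset $\Gamma$ of $K$ with $\Gamma\cap M=\emptyset$ and $\Ind\Gamma\le n$. All our upper estimates rest on the next lemma.

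\begin{lemma}\label{l:core}
Let $\pi\colon K\to M$ be an $n$-retraction. Each of the following conditions implies $\Ind K\le n$.
\begin{enumerate}
\item For any disjoint closed sets $F_0,F_1\subseteq M$ there is a partition $L$ in $K$ between $\pi^{-1}(F_0)$ and $\pi^{-1}(F_1)$ with $\Ind L<n$.
\item There are an $n$-cover $\zeta\colon Z\to M$ and a map $\lambda\colon K\setminus M\to Z$ such that $\pi=\zeta\circ\lambda$ on $K\setminus M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1), and let $E_0,E_1\subseteq K$ be disjoint and closed. Choose disjoint closed neighborhoods $F_\e$ of the sets $E_\e\cap M$ in $M$, and take $L$ as in (1). The compact sets $E_\e\setminus\pi^{-1}(\Int_MF_\e)$ miss $M$, so they lie in a clopen set $\Gamma$ with $\Ind\Gamma\le n$. Let $L'$ be a partition in $\Gamma$ between $E_0\cap\Gamma$ and $E_1\cap\Gamma$ with $\Ind L'<n$. Then $(L\setminus\Gamma)\cup L'$ is a partition between $E_0$ and $E_1$ with $\Ind<n$.

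Now assume (2), and let $W\subseteq Z$ separate $F_0,F_1$ with $\Ind\partial W<n$. The open sets
$$\pi^{-1}\big(M\setminus\zeta(Z\setminus W)\big)\cup\lambda^{-1}(W)\quad\text{and}\quad\pi^{-1}\big(M\setminus\zeta(W)\big)\cup\lambda^{-1}(Z\setminus W)$$
are disjoint and contain $\pi^{-1}(F_0)$ and $\pi^{-1}(F_1)$, respectively. Their union is $K\setminus\partial W$. So (1) holds.
\end{proof}

We now turn to remainders. By a {\em parameter space} we mean a topological sum $P=\bigoplus_{l\in\w}P_l$ of non-empty zero-dimensional compacta. Points of $\beta P$ are ultrafilters of clopen subsets of $P$. For a compactum $K$ and a point $p\in\beta P$, let $K_p$ be the fiber over $p$ of the projection $\beta(P\times K)\to\beta P$. For $P=\w$ this is the ultracopower of $K$, see \cite{Ban}. Other parameter spaces are needed to make our induction work.

The space $P\times K$ is normal. So for a closed set $A\subseteq K$ we can identify $A_p$ with $K_p\cap\cl(P\times A)$. The operation $A\mapsto A_p$ preserves finite unions and disjointness, and it sends singletons to singletons. If $C$ is a non-empty zero-dimensional compactum, then $P\times C$ is again a parameter space, and
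$$(C\times T)_p=\bigcup_{p'\in C_p}T_{p'}.$$

\begin{lemma}\label{l:max}
Let $K$ be a non-empty compactum, let $g\colon P\times K\to\IR$ be a bounded map, and put $h(a)=\max_{x\in K}g(a,x)$. Then $\max_{K_p}\bar g=\bar h(p)$ for every $p\in\beta P$. In particular, if $\bar g<\delta$ on $K_p$, then $g<\delta$ on $H\times K$ for some $H\in p$.
\end{lemma}

\begin{proof}
The function $h$ is continuous and $g(a,x)\le h(a)$, so $\bar g\le\bar h(p)$ on $K_p$. The set $\{(a,x):g(a,x)=h(a)\}$ projects onto $P$. Hence its closure meets $K_p$, and at a point of this intersection equality holds.
\end{proof}

\begin{lemma}\label{l:cube}
For every parameter space $P$ and every $p\in\beta P$ we have $\dim(\II^d)_p\ge d$.
\end{lemma}

\begin{proof}
Suppose not, and let $A_j^-,A_j^+$ be the $j$-th pair of opposite faces of $\II^d$. By (D5) there are maps $g_j\colon(\II^d)_p\to[-1,1]$ without a common zero, equal to $\pm1$ on $(A_j^\pm)_p$. Extend $g_j$ over $\beta(P\times\II^d)$ so that it equals $\pm1$ on $P\times A_j^\pm$. By (D5) the extensions have a common zero in $\{a\}\times\II^d$ for each $a\in P$. So their common zero set projects onto $\beta P$ and meets $(\II^d)_p$, a contradiction.
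\end{proof}

\begin{proposition}\label{p:rem}
Let $K$ be a non-empty compactum of weight at most $\w_2$. Then $X=(\w\times K)^*$ is a compact $F$-space with
$$\cc\le w(X)\le\cc\cdot\w_2,\qquad \dim X\le\dim K,\qquad\Ind X\le\Ind K.$$
For each $p\in\w^*$ it contains $K_p$ as a closed subspace.
\end{proposition}

\begin{proof}
The remainder of a locally compact $\sigma$-compact space is a compact $F$-space \cite{GH}. Since $X$ maps onto $\w^*$, its weight is at least $\cc$. There are at most $\w_2^\w=\cc\cdot\w_2$ real-valued maps on $\w\times K$, which gives the upper bound. The bounds on the dimensions follow from (D1) and (D2), and the last assertion holds by the definition of $K_p$.
\end{proof}

The cardinal $\w_2$ enters through the following form of a well-known pigeonhole argument.

\begin{lemma}\label{l:pigeon}
Let $\le$ be a linear preorder on a non-empty set $\Lambda$, and let $D_\mu$, $\mu\in\Lambda$, be countable subsets of a set $D$ of cardinality $\w_2$. Then for some $i\in D$ the set $\{\mu\in\Lambda:i\notin D_\mu\}$ is cofinal in $\Lambda$.
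\end{lemma}

\begin{proof}
Otherwise, for each $i\in D$ there is $\mu_i\in\Lambda$ such that $i\in D_\mu$ whenever $\mu\ge\mu_i$. The set $E_i=\{i'\in D:\mu_{i'}\le\mu_i\}$ lies in $D_{\mu_i}$, so it is countable. Take $D'\subseteq D$ of cardinality $\w_1$ and an index $i\notin\bigcup_{i'\in D'}E_{i'}$. By linearity $D'\subseteq E_i$, which is impossible.
\end{proof}

\section{The dimensions of the spaces $K(\Sigma,T)$}

Let $f\colon Y\to B$ be a map between non-empty compacta, and let $D$ be an infinite discrete space. We denote by $B[f,D]$ the set $B\cup(D\times Y)$, topologized as the closed subspace
$$(B\times\{\infty\})\cup\{(f(y),(i,y)):i\in D,\ y\in Y\}$$
of the product of $B$ and the one-point compactification of $D\times Y$. The {\em sections} $\{i\}\times Y$ are clopen copies of $Y$. The map $r$ which is the identity on $B$ and sends $(i,y)$ to $f(y)$ is a retraction onto $B$. When $f$ is an inclusion, $B[f,D]$ is a closed subspace of $B\times\alpha D$ of the kind studied in \cite{BKT}.

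\begin{lemma}\label{l:stab}
Let $N$ be a compactum, $g\colon N\times B[f,D]\to\IR$ a map, and $\delta>0$. For all but finitely many $i\in D$ we have $|g(a,(i,y))-g(a,f(y))|<\delta$ for all $a\in N$ and $y\in Y$.
\end{lemma}

\begin{proof}
The set $\{(a,x):|g(a,x)-g(a,r(x))|\ge\delta\}$ is compact and misses $N\times B$. So it meets only finitely many of the sets $N\times\{i\}\times Y$.
\end{proof}

Fix a map $q\colon C\to M$ of a zero-dimensional metrizable compactum onto a metrizable compactum, and an integer $k\ge1$. We say that
\begin{itemize}
\item a tuple $\sigma=(\sigma_0,\dots,\sigma_k)\in C^{k+1}$ is a {\em star} if the points $q(\sigma_j)$ coincide, and then $q(\sigma)$ denotes their common value;
\item a clopen set $W\subseteq C$ {\em cuts the $j$-th ray} of $\sigma$, where $1\le j\le k$, if it contains exactly one of the points $\sigma_0,\sigma_j$;
\item a set $\Sigma$ of stars is {\em essential} between disjoint non-empty closed sets $A_0,A_1\subseteq M$ if every clopen set separating $A_0,A_1$ cuts all $k$ rays of some star in $\Sigma$.
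\end{itemize}

Let $\Sigma\subseteq C^{k+1}$ be a non-empty closed set of stars. Let $T$ be a compactum with $w(T)\le\w_2$ and $\Ind T\le n$, covered by non-empty closed sets $T_1,\dots,T_k$. Put $T_0=T$, and fix an $n$-cover $\zeta\colon Z\to T$ with $w(Z)\le\w_2$. We apply the above operation three times.

First, let $B=M[f_1,\w]$, where $f_1\colon C\times T\to M$ is given by $f_1(c,y)=q(c)$. The points of $B\setminus M$ are triples $(m,c,y)\in\w\times C\times T$.

Second, let $Y=(\Sigma\times T)[f_2,\w]$, where
$$f_2\colon\bigoplus_{j=0}^k(Z\times\Sigma\times T_j)\to\Sigma\times T$$
forgets the first coordinate. So $Y$ consists of the pairs $(\sigma,y)\in\Sigma\times T$ and the tuples $(m,j,z,\sigma,y)$ with $y\in T_j$. Define $f\colon Y\to B$ by
$$f(\sigma,y)=q(\sigma),\qquad f(m,j,z,\sigma,y)=(m,\sigma_j,\zeta(z)).$$
The map $f$ is continuous. Indeed, its composition with the retraction $B\to M$ is continuous, and the preimage of the $m$-th section of $B$ is the $m$-th section of $Y$, on which $f$ is continuous.

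Third, take a discrete space $D$ of cardinality $\w_2$ and put
$$K=K(\Sigma,T)=B[f,D].$$
This is a compactum of weight at most $\w_2$ which contains a copy of $T$. We write $r\colon K\to B$ and $\pi\colon K\to M$ for the natural retractions.

The two layers of $K$ play different roles. A partition which contains no copy of $T$ lying in $B$ yields a two-coloring of $C$, and hence a star with all rays cut. One of the $\w_2$ sections then turns such stars into a copy of $T$ inside the partition. The next theorem shows that this survives the passage to the spaces $K_p$.

\begin{theorem}\label{lower}
Assume that $\Sigma$ is essential between $A_0$ and $A_1$. Let $P$ be a parameter space and $p\in\beta P$. Then every partition in $K_p$ between $(A_0)_p$ and $(A_1)_p$ contains a copy of $T_{p'}$ for some parameter space $P'$ and some $p'\in\beta P'$.
\end{theorem}

\begin{proof}
Let $L$ be such a partition, with sides $U_0\supseteq(A_0)_p$ and $U_1\supseteq(A_1)_p$. Call a map $g\colon P\times K\to[-1,1]$ {\em admissible} if
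$$K_p\cap\{\bar g<0\}\subseteq U_0\quad\text{and}\quad K_p\cap\{\bar g>0\}\subseteq U_1.$$
By the theorems of Urysohn and Tietze, for each compact set $F\subseteq U_0\cup U_1$ there is an admissible map $g$ with $|\bar g|=1$ on $F$.

We regard a {\em scale} $\mu\in\w^\w$ as the function on $P$ which equals $\mu(l)$ on $P_l$. The relation $\mu\le_p\nu$, meaning that $\{a\in P:\mu(a)\le\nu(a)\}\in p$, is a linear preorder on the set of scales.
\smallskip

{\em Step 1. The copies of $T$ at a given scale.} For a scale $\mu$ consider the closed embedding
$$e_\mu\colon P\times C\times T\to P\times K,\qquad e_\mu(a,c,y)=\big(a,(\mu(a),c,y)\big).$$
Its extension embeds $(C\times T)_p=\bigcup_{p'\in C_p}T_{p'}$ into $K_p$. If one of the sets $\bar e_\mu(T_{p'})$ lies in $L$, we are done. So assume that each of them meets $U_0\cup U_1$.

Take an admissible map $g$ with $|\bar g|=1$ on $(A_0)_p\cup(A_1)_p$. By Lemma~\ref{l:stab}, applied to the products $P_l\times B$, there is a scale $\mu_0$ such that
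$$\big|g(a,(m,c,y))-g(a,q(c))\big|<\tfrac12\quad\text{whenever } m\ge\mu_0(a).$$
Let $\Lambda$ be the set of scales which are pointwise at least $\mu_0$. It is cofinal among all scales, and for $\mu\in\Lambda$ and $\e\in\{0,1\}$ we have
\begin{equation}\label{eq:ends}
\bar e_\mu\big((q^{-1}(A_\e)\times T)_p\big)\subseteq U_\e.
\end{equation}

{\em Step 2. A star at each scale.} Fix $\mu\in\Lambda$. By Lemma~\ref{l:max}, for every admissible map $g$ the maximum of $|\bar g|$ on $\bar e_\mu(T_{p'})$ depends continuously on $p'\in C_p$. For each $p'$ some admissible map makes this maximum equal to $1$. By the compactness of $C_p$, there are finitely many admissible maps such that the union $F$ of the corresponding sets $K_p\cap\{|\bar g|\ge\frac12\}$ meets every $\bar e_\mu(T_{p'})$. The set $F$ is compact and lies in $U_0\cup U_1$. Choose an admissible map $g_\mu$ with $|\bar g_\mu|=1$ on $F$, and put $G=g_\mu\circ e_\mu$.

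By Lemma~\ref{l:max} and \eqref{eq:ends}, there is $H_\mu\in p$ such that for every $a\in H_\mu$:
\begin{itemize}
\item $\max_{y\in T}|G(a,c,y)|>\frac12$ for all $c\in C$;
\item $G(a,c,y)<\frac12$ if $q(c)\in A_0$, and $G(a,c,y)>-\frac12$ if $q(c)\in A_1$.
\end{itemize}
Given $a\in H_\mu$, consider the open sets
$$O_0=\{c:\min_{y\in T}G(a,c,y)<-\tfrac12\},\qquad O_1=\{c:\max_{y\in T}G(a,c,y)>\tfrac12\}.$$
They cover $C$, the set $O_1$ misses $q^{-1}(A_0)$, and $O_0$ misses $q^{-1}(A_1)$. Choose a clopen set $W$ with $C\setminus O_1\subseteq W\subseteq O_0$. It separates $A_0,A_1$, so it cuts all rays of some star $\sigma\in\Sigma$. As $\zeta$ is onto, there are a sign $\eta\in\{-1,1\}$ and points $z_0,\dots,z_k\in Z$ such that
\begin{equation}\label{eq:star}
\eta\,G(a,\sigma_0,\zeta(z_0))>\tfrac12,\qquad \eta\,G(a,\sigma_j,\zeta(z_j))<-\tfrac12\quad(1\le j\le k).
\end{equation}
For fixed $\eta,\sigma,z_0,\dots,z_k$ these inequalities define an open set of points $a$. Since $H_\mu$ is a sum of zero-dimensional compacta, the choice can be made locally constant in $a\in H_\mu$. After shrinking $H_\mu$ within $p$, the sign is a constant $\eta_\mu$. We obtain locally constant maps $\sigma^\mu\colon P\to\Sigma$ and $z_j^\mu\colon P\to Z$, defined arbitrarily off $H_\mu$, whose values satisfy \eqref{eq:star} at every $a\in H_\mu$.
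\smallskip

{\em Step 3. The choice of a section.} Apply Lemma~\ref{l:stab} to the restrictions of $g_\mu$ to the products $P_l\times K$, with $\delta=1,\frac12,\frac13,\dots$\,. This gives a countable set $D_\mu\subseteq D$ such that
\begin{equation}\label{eq:stab}
g_\mu(a,(i,x))=g_\mu(a,f(x))\quad\text{for all }a\in P,\ x\in Y,\ i\in D\setminus D_\mu.
\end{equation}
By Lemma~\ref{l:pigeon} there is $i\in D$ such that $i\notin D_\mu$ for a $\le_p$-cofinal set of scales $\mu\in\Lambda$. This set has a cofinal subset $\Lambda'$ on which $\eta_\mu$ is constant. If this constant is $1$, put $V_0=U_1$ and $V_1=\dots=V_k=U_0$. Otherwise put $V_0=U_0$ and $V_1=\dots=V_k=U_1$.

From now on we identify $Y$ with the section $\{i\}\times Y$. For $\mu\in\Lambda'$ and $0\le j\le k$ define
$$b_{\mu,j}\colon P\times T_j\to P\times K,\qquad b_{\mu,j}(a,y)=\big(a,(\mu(a),j,z^\mu_j(a),\sigma^\mu(a),y)\big).$$
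By \eqref{eq:stab} and the definition of $f$, for $a\in H_\mu$ the number $g_\mu(b_{\mu,j}(a,y))$ is the $j$-th value of $G$ appearing in \eqref{eq:star}. Since $g_\mu$ is admissible,
\begin{equation}\label{eq:side}
\bar b_{\mu,j}\big((T_j)_p\big)\subseteq V_j.
\end{equation}

{\em Step 4. Passing to the limit.} Let $p_\mu\in\Sigma_p$ be the image of $p$ under the extension of the map $a\mapsto(a,\sigma^\mu(a))$. Let $p'\in\Sigma_p$ be a cluster point of the net $(p_\mu)_{\mu\in\Lambda'}$, directed by $\le_p$. We have $T_{p'}\subseteq(\Sigma\times T)_p\subseteq K_p$. We claim that $(T_j)_{p'}\subseteq\cl V_j$ for $0\le j\le k$.

Let $x\in(T_j)_{p'}$, and let $\varphi\colon P\times K\to\II$ be a map with $\bar\varphi(x)=1$. It suffices to show that $\bar\varphi$ is positive somewhere on $V_j$. Put
$$\psi(a,\sigma)=\max_{y\in T_j}\varphi(a,(\sigma,y)).$$
Then $\bar\psi(p')=1$ by Lemma~\ref{l:max}. By Lemma~\ref{l:stab}, applied to the products $P_l\times Y$, there is a scale $\nu$ such that
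$$\big|\varphi(a,(m,j,z,\sigma,y))-\varphi(a,(\sigma,y))\big|<\tfrac14\quad\text{whenever }m\ge\nu(a).$$
Choose $\mu\in\Lambda'$ with $\nu\le_p\mu$ and $\bar\psi(p_\mu)>\frac12$. For all $a$ in some member of $p$ we have $\mu(a)\ge\nu(a)$ and $\psi(a,\sigma^\mu(a))>\frac12$, and therefore $\max_{y\in T_j}\varphi(b_{\mu,j}(a,y))>\frac14$. By Lemma~\ref{l:max}, $\bar\varphi\ge\frac14$ at some point of $\bar b_{\mu,j}((T_j)_p)$. This point lies in $V_j$ by \eqref{eq:side}, which proves the claim.

Finally, $T_{p'}=(T_0)_{p'}=(T_1)_{p'}\cup\dots\cup(T_k)_{p'}$. So the claim gives $T_{p'}\subseteq\cl U_0\cap\cl U_1\subseteq L$.
\end{proof}

Next we estimate the dimensions of $K$ from above. For a clopen set $W\subseteq C$ let $\Sigma_j(W)$ be the clopen set of stars in $\Sigma$ whose $j$-th ray is cut by $W$. Put
$$S_W=\bigcup_{j=1}^k\Sigma_j(W)\times T_j\subseteq Y,\qquad L_W=\partial W\cup(D\times S_W)\subseteq K.$$

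\begin{proposition}\label{upper}
The space $K=K(\Sigma,T)$ has the following properties.
\begin{enumerate}
\item $\pi\colon K\to M$ is an $n$-retraction, and $\dim K\le\max\{\dim M,\dim T\}$.
\item If $W$ separates closed sets $F_0,F_1\subseteq M$, then $L_W$ is a partition between $\pi^{-1}(F_0)$ and $\pi^{-1}(F_1)$.
\item Let $N\subseteq M$ be closed and $t\ge1$. Assume that $q$ restricts to a $1$-cover of $\partial W$ and that the set $\{(\sigma,y)\in S_W:q(\sigma)\in N\}$ has $\Ind\le t$. Then $\Ind(L_W\cap\pi^{-1}(N))\le t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The space $Y$ embeds into $R\times T$, where $R=\Sigma[f_3,\w]$ and $f_3$ is the projection $\{0,\dots,k\}\times Z\times\Sigma\to\Sigma$. The compactum $R$ is zero-dimensional. So $\Ind Y\le n$ by Lemma~\ref{l:cover}(1), and $\dim Y\le\dim T$ by (D4).

For $m\in\w$ consider the clopen set $\Gamma_m=r^{-1}(\{m\}\times C\times T)$. The map $r$ retracts it onto a copy of $C\times T$, and the rest of $\Gamma_m$ is a topological sum of clopen subsets of sections. Hence this is an $n$-retraction, and $\dim\Gamma_m\le\dim T$ by (D3) and (D4). Off $C\times T$ the retraction factors through the $n$-cover $\id\times\zeta$ by means of the map $(i,(m,j,z,\sigma,y))\mapsto(\sigma_j,z)$. So $\Ind\Gamma_m\le n$ by Lemma~\ref{l:core}(2).

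The sets $\Gamma_m$ and the sections $\{i\}\times Y$ form a clopen cover of $K\setminus M$. Together with (D3) this proves (1).

(2) Let $\chi\colon C\to\{0,1\}$ be the characteristic function of $C\setminus W$. Define $\chi'$ on $K\setminus L_W$ as follows. At a point $x\in M\setminus\partial W$ it is the constant value of $\chi$ on $q^{-1}(x)$. At the remaining points put
$$\chi'(m,c,y)=\chi(c),\quad\chi'(i,(m,j,z,\sigma,y))=\chi(\sigma_j),\quad\chi'(i,(\sigma,y))=\chi(\sigma_0).$$
Then $\chi'$ is defined and equal to $\e$ on $\pi^{-1}(F_\e)$. It remains to check that each point of $K\setminus L_W$ has a neighborhood which misses $L_W$ and on which $\chi'$ is constant.

For points of the sets $\Gamma_m$ this is clear. A point $x\in M\setminus\partial W$ has a neighborhood $O$ in $M$ such that $\chi$ is constant on $q^{-1}(O)$, and $\pi^{-1}(O)$ is as required. Finally, consider a point $(i,(\sigma,y))\notin L_W$. Let $O$ be the set of pairs $(\sigma',y')\in\Sigma\times T$ such that $\chi(\sigma'_j)=\chi(\sigma_j)$ for all $j$, and $y'\notin T_j$ whenever $y\notin T_j$. This is a neighborhood of $(\sigma,y)$. If $(\sigma',y')\in O$ and $y'\in T_j$, then $y\in T_j$, and so $\chi(\sigma'_j)=\chi(\sigma_j)=\chi(\sigma_0)$. Hence the preimage of $O$ under the retraction $\{i\}\times Y\to\Sigma\times T$ is as required.

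(3) A star with a cut ray lies over $\partial W$. So $\pi$ restricts to a $t$-retraction of $L_W\cap\pi^{-1}(N)$ onto $N\cap\partial W$. Off $N\cap\partial W$ it factors through $q$ by means of the map $(i,(\sigma,y))\mapsto\sigma_0$. A $1$-cover is a $t$-cover, so Lemma~\ref{l:core}(2) applies.
\end{proof}

\section{Constructing essential families of stars}

To apply Theorem~\ref{lower} we need essential families which still admit many clopen sets cutting few rays. We construct one such family over the interval and one over the square.

Fix disjoint countable dense sets $Q_0,Q_1\subseteq(0,1)$. Let $J$ be the linearly ordered compactum obtained from $\II$ by replacing each point of $Q_0\cup Q_1$ by two consecutive points. It is metrizable and zero-dimensional. For $d\in\{1,2\}$ let $q\colon J^d\to\II^d$ be the natural surjection.

A finite set $G\subseteq Q_0\cup Q_1$ divides $J$ into clopen intervals. Products of $d$ such intervals will be called {\em $G$-cells}. Every clopen set $W\subseteq J^d$ is a union of $G$-cells for some $G$, and then each point of $\partial W$ has a coordinate in $G$. For $e\in\{0,1\}$ we say that
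\begin{itemize}
\item $W$ has {\em type $e$} if it is a union of $G$-cells for some $G\subseteq Q_e$;
\item $c\sim_ec'$ if no set of type $e$ contains exactly one of the points $c,c'\in J^d$.
\end{itemize}
The relation $\sim_e$ is closed. It holds if and only if $q(c)=q(c')$ and every coordinate in which $c$ and $c'$ differ lies over $Q_{1-e}$.

\begin{lemma}\label{l:grid}
Let $d\in\{1,2\}$ and $e\in\{0,1\}$.
\begin{enumerate}
\item Any two disjoint closed subsets of $\II^d$ are separated by a set of type $e$.
\item For every clopen set $W\subseteq J^d$ the map $q$ restricts to a $1$-cover of $\partial W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0,F_1\subseteq\II^d$ be disjoint and closed. If $G'\subseteq Q_e$ is a sufficiently fine finite set, then the union $W'$ of the $G'$-cells whose images meet $F_0$ separates $F_0,F_1$. This proves (1). If $W$ is a union of $G$-cells, we can choose $G'$ disjoint from $G$. Then each point of $\partial W\cap\partial W'$ has one coordinate in $G$ and another in $G'$. As $d\le2$, this intersection is finite, which proves (2).
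\end{proof}

\begin{proposition}\label{p:interval}
Let $d=k=1$ and $\Sigma^e=\{(c,c')\in J^2:c\sim_ec'\}$. The closed family $\Sigma^0\cup\Sigma^1$ is essential between $\{0\}$ and $\{1\}$, and a set of type $e$ cuts no ray of a star in $\Sigma^e$.
\end{proposition}

\begin{proof}
Since $Q_0\cap Q_1=\emptyset$, the family $\Sigma^0\cup\Sigma^1$ consists of all pairs $(c,c')$ with $q(c)=q(c')$. If $W$ separates $\{0\},\{1\}$, then $\partial W\ne\emptyset$ because $\II$ is connected. So $W$ cuts such a pair. The last assertion is the definition of $\sim_e$.
\end{proof}

In the square we put $M^0=[0,\frac23]\times\II$ and $M^1=[\frac13,1]\times\II$.

\begin{proposition}\label{p:square}
Let $d=k=2$. There is a closed family $\Sigma$ of stars such that
\begin{enumerate}
\item $\Sigma$ is essential between $\II\times\{0\}$ and $\II\times\{1\}$;
\item if $e\in\{0,1\}$, $\sigma\in\Sigma$ and $q(\sigma)\in M^e$, then no set of type $e$ cuts the $(e+1)$-st ray of $\sigma$.
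\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of the triples $(c_0,c_1,c_2)$ of points of $J^2$ which satisfy one of the following closed conditions:
\begin{itemize}
\item[(a)] $c_0\sim_0c_1$ and $c_0\sim_1c_2$;
\item[(b)] $c_0\sim_0c_1=c_2$ and $q(c_0)\in\{0\}\times\II$;
\item[(c)] $c_0\sim_1c_1=c_2$ and $q(c_0)\in\{1\}\times\II$.
\end{itemize}
A star over $M^0$ satisfies (a) or (b), and a star over $M^1$ satisfies (a) or (c). This gives (2).

To prove (1), let $W$ be a union of $G$-cells which separates $\II\times\{0\}$ and $\II\times\{1\}$. The images of the $G$-cells form a rectangular grid. The set $\partial W$ is the union of those edges of the grid which lie between a cell contained in $W$ and a cell disjoint from $W$. Each of these edges lies on a horizontal or vertical line whose constant coordinate belongs to $Q_0$ or to $Q_1$. Accordingly $\partial W=E_0\cup E_1$, where $E_e$ is the union of the edges corresponding to $Q_e$.

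Suppose that $E_1$ meets the left side $\{0\}\times\II$. The fiber of $q$ over a common point consists of two points $c_0\sim_0c_1$, exactly one of which lies in $W$. So $W$ cuts both rays of the star $(c_0,c_1,c_1)$, which satisfies (b). In the same way, if $E_0$ meets the right side $\{1\}\times\II$, then $W$ cuts both rays of a star satisfying (c).

Suppose that $x\in E_0\cap E_1$. Then $x$ is the common endpoint of an edge from $E_0$ and a perpendicular edge from $E_1$. These two edges are sides of one cell. Let $c_0$ be the point of this cell over $x$. Let $c_1$ and $c_2$ be the points over $x$ in the neighboring cells across the edge from $E_1$ and across the edge from $E_0$, respectively. Then $(c_0,c_1,c_2)$ satisfies (a), and $W$ cuts both its rays.

In the remaining case the closed sets $(\{0\}\times\II)\cup E_0$ and $(\{1\}\times\II)\cup E_1$ are disjoint. A partition between them is a partition between the left and right sides which misses $\partial W$. But $\partial W$ is a partition between the bottom and the top, so this contradicts (D5).
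\end{proof}

\section{Main Result}

We first iterate the construction over the interval, and then apply it once over the square.

\begin{theorem}\label{t:tower}
For every $n\ge1$ there is a compactum $T^{(n)}$ of weight at most $\w_2$ such that
\begin{enumerate}
\item $\dim T^{(n)}\le1$ and $\Ind T^{(n)}\le n$;
\item $\ind(T^{(n)})_p\ge n$ for every parameter space $P$ and every $p\in\beta P$;
\item if $n\ge2$, then $T^{(n)}$ is the union of two non-empty closed subspaces with $\Ind\le n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:cube} we can take $T^{(1)}=\II$. Given $T=T^{(n)}$, put $T_1=T$ and $T^{(n+1)}=K=K(\Sigma^0\cup\Sigma^1,T)$, where $\Sigma^0,\Sigma^1$ are as in Proposition~\ref{p:interval}.

Proposition~\ref{upper}(1) gives $\dim K\le1$. Each set $S_W$ lies in the product of $T$ and a zero-dimensional compactum, so $\Ind S_W\le n$. By Lemma~\ref{l:grid}(2) and Proposition~\ref{upper}(3), $\Ind L_W\le n$ for all $W$. Now Lemma~\ref{l:grid}(1), Proposition~\ref{upper}(1,2) and Lemma~\ref{l:core}(1) show that $\Ind K\le n+1$.

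The sets $\{0\}_p$ and $\{1\}_p$ are two points of $K_p$. By Theorem~\ref{lower} every partition between them contains a copy of some $T_{p'}$, and hence has $\ind\ge n$. Thus $\ind K_p\ge n+1$.

Finally, $K$ is the union of its closed subspaces $K(\Sigma^0,T)$ and $K(\Sigma^1,T)$, formed with the same cover $\zeta$. In $K(\Sigma^e,T)$ every set $W$ of type $e$ has $S_W=\emptyset$, so $L_W=\partial W$ is finite. By Lemma~\ref{l:grid}(1), Proposition~\ref{upper}(1,2) and Lemma~\ref{l:core}(1), we get $\Ind K(\Sigma^e,T)\le n$.
\end{proof}

\begin{theorem}\label{t:gap}
For every $n\ge2$ there is a compactum $K^{(n)}$ of weight at most $\w_2$ such that the remainder $X=(\w\times K^{(n)})^*$ has $\dim X\le2$, $\ind X=n$ and $\Ind X=n+1$.
\end{theorem}

\begin{proof}
Write $T=T^{(n)}$ as a union $T_1\cup T_2$ of non-empty closed sets with $\Ind T_j\le n-1$. Let $K^{(n)}=K=K(\Sigma,T)$, where $\Sigma$ is the family from Proposition~\ref{p:square}. Exactly as in the preceding proof, $\dim K\le2$ and $\Ind K\le n+1$. By Proposition~\ref{p:rem} the same bounds hold for $X$.

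Fix $p\in\w^*$. Since $K$ contains a copy of $T$, the space $X$ contains a copy of $T_p$, and so $\ind X\ge n$. By Theorems~\ref{lower} and~\ref{t:tower}, every partition in $K_p$ between $(\II\times\{0\})_p$ and $(\II\times\{1\})_p$ has $\Ind\ge n$. Hence $\Ind X\ge\Ind K_p\ge n+1$.

It remains to prove that $\ind X\le n$. For $e\in\{0,1\}$ put $K^e=\pi^{-1}(M^e)$. The map $\pi$ restricts to an $n$-retraction of $K^e$ onto $M^e$. Any two disjoint closed subsets of $M^e$ are separated by a set $W$ of type $e$. By Proposition~\ref{p:square}(2),
$$\{(\sigma,y)\in S_W:q(\sigma)\in M^e\}\subseteq\Sigma\times T_{2-e},$$
and the right-hand side has $\Ind\le n-1$. Proposition~\ref{upper}(3), with $t=n-1\ge1$, gives $\Ind(L_W\cap K^e)\le n-1$. Therefore $\Ind K^e\le n$ by Proposition~\ref{upper}(2) and Lemma~\ref{l:core}(1). By Proposition~\ref{p:rem}, $\Ind(\w\times K^e)^*\le n$.

Let $h\colon\w\times K\to\II$ assign to $(l,x)$ the first coordinate of $\pi(x)$. The open sets $X\cap\{\bar h<\frac23\}$ and $X\cap\{\bar h>\frac13\}$ cover $X$. They lie in $(\w\times K^0)^*$ and $(\w\times K^1)^*$, respectively, so they have $\ind\le n$. By (D1), $\ind X\le n$.
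\end{proof}

\begin{theorem}\label{main}
There are compact $F$-spaces $X$ with $\cc\le w(X)\le\cc\cdot\w_2$ and
\begin{enumerate}
\item $\dim X=d$ and $\ind X=\Ind X=n$, for every integer $d\ge1$ and every $n$ with $d\le n\le\infty$;
\item $\dim X=d$, $\ind X=n$ and $\Ind X=n+1$, for all integers $2\le d\le n$.
\end{enumerate}
If \textup{CH} fails, then all these spaces have weight $\cc$.
\end{theorem}

\begin{proof}
Let $T^{(\infty)}$ be the one-point compactification of $\bigoplus_{n\ge1}T^{(n)}$. It has weight at most $\w_2$, and $\dim T^{(\infty)}\le1$ by (D3). By Theorem~\ref{t:tower} and Proposition~\ref{p:rem}, for every $1\le n\le\infty$ the space $(\w\times T^{(n)})^*$ has $\dim\le1$ and $\ind=\Ind=n$. By Lemma~\ref{l:cube} and Proposition~\ref{p:rem}, all three dimensions of $(\w\times\II^d)^*$ equal $d$.

Now take $X=(\w\times K)^*$, where $K=T^{(n)}\oplus\II^d$ in case (1) and $K=K^{(n)}\oplus\II^d$ in case (2). The space $X$ is the topological sum of the remainders corresponding to the two summands. So its dimensions are as stated, by the preceding paragraph and Theorem~\ref{t:gap}. By Proposition~\ref{p:rem} it is a compact $F$-space with $\cc\le w(X)\le\cc\cdot\w_2$. If CH fails, then $\cc\cdot\w_2=\cc$.
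\end{proof}

Together with the theorem of Hart and van Mill this gives the characterization announced in the Introduction.

\begin{corollary}\label{c:CH}
The following statements are equivalent:
\begin{enumerate}
\item the Continuum Hypothesis holds;
\item $\dim X=\ind X=\Ind X$ for every compact $F$-space $X$ of weight $\cc$;
\item $\ind X=\Ind X$ for every compact $F$-space $X$ of weight $\cc$;
\item $\ind X<\infty$ for every compact $F$-space $X$ of weight $\cc$ with $\dim X=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication $(1)\Ra(2)$ is \cite[Theorem 2.1]{HvM}, and (2) implies both (3) and (4). If CH fails, then Theorem~\ref{main}(2) refutes (3), and Theorem~\ref{main}(1) with $d=1$ and $n=\infty$ refutes (4).
\end{proof}

\begin{remark}
The bound $\cc\cdot\w_2$ is the best possible in every model of ZFC. If CH fails, it is the least weight of an infinite compact $F$-space. If CH holds, it equals $\cc^+$, and the theorem of Hart and van Mill excludes weight $\cc$.
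\end{remark}

Our examples with $\ind<\Ind$ are at least two-dimensional and have a gap of one. None of our examples is connected. This leaves two questions.

\begin{problem}
Is there a compact $F$-space $X$ with $\dim X=1$ and $\ind X<\Ind X$? Is there one with $\Ind X\ge\ind X+2$ and $\ind X$ finite?
\end{problem}

\begin{problem}
Does the negation of \textup{CH} imply that there is a connected compact $F$-space of weight $\cc$ with non-coinciding dimensions?
\end{problem}

\end{document}
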